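\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\C{\mathbb C}

\begin{document}

\title[Short proofs of three $q$-analogues]
{Short proofs of three $q$-analogues of series for $\pi$ and $\pi^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Krattenthaler and Sun found a $q$-analogue of Leibniz's series for
$\pi/4$ and two $q$-analogues of Guillera's series for $\pi^2/2$. We give
short proofs of all three that assume no summation or transformation
formula. In particular, their identity
$$\sum_{n=0}^\infty q^{n(n+1)/2}\frac{1-q^{3n+2}}{1-q}\cdot
\frac{(q;q)_n^3(-q;q)_n}{(q^3;q^2)_n^3}
=(1-q)^2\frac{(q^2;q^2)_\infty^4}{(q;q^2)_\infty^4}\qquad(|q|<1)$$
follows from two applications of
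$(1-za)(1-zb)=(1-z)(1-zab)+z(1-a)(1-b)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q\in\C$ and $|q|<1$. For $a\in\C$ and an integer $n\ge0$ we
write
$$(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k),\qquad
(a;q)_\infty=\prod_{k=0}^{\infty}(1-aq^k),$$
and $(a_1,\ldots,a_r;q)_\infty$ stands for
$(a_1;q)_\infty\cdots(a_r;q)_\infty$.

Consider the two evaluations
\begin{equation}\label{classical}
\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}=\frac\pi4
\qquad\text{and}\qquad
\sum_{k=1}^\infty\frac{(3k-1)16^k}{k^3\binom{2k}k^3}=\frac{\pi^2}2.
\end{equation}
The first is Leibniz's. The second was proved by Guillera \cite{Gui} with
the WZ method, and Campbell \cite{Cam} traces it back to Fabry.
Hou, Krattenthaler and Sun \cite{HKS} established the following
$q$-analogues of the first and the second, respectively.

\begin{theo}[Hou, Krattenthaler and Sun]\label{T1}
If $|q|<1$, then
\begin{equation}\label{A}
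\sum_{k=0}^\infty\frac{(-1)^kq^{k(k+3)/2}}{1-q^{2k+1}}
=\frac{(q^2;q^2)_\infty(q^8;q^8)_\infty}{(q;q^2)_\infty(q^4;q^8)_\infty}.
\end{equation}
\end{theo}

\begin{theo}[Hou, Krattenthaler and Sun]\label{T2}
If $|q|<1$, then
\begin{equation}\label{B}
\sum_{n=0}^\infty
\frac{q^{2n(n+1)}(1+q^{2n+2}-2q^{4n+3})(q^2;q^2)_n^3}
{(q;q^2)_{n+1}^3(-1;q)_{2n+3}}
=\frac12\sum_{n=0}^\infty\frac{q^{2n}}{(1-q^{2n+1})^2}
\end{equation}
and
\begin{equation}\label{C}
\sum_{n=0}^\infty q^{n(n+1)/2}\frac{1-q^{3n+2}}{1-q}\cdot
\frac{(q;q)_n^3(-q;q)_n}{(q^3;q^2)_n^3}
=(1-q)^2\frac{(q^2;q^2)_\infty^4}{(q;q^2)_\infty^4}.
\end{equation}
\end{theo}

Two proofs of \eqref{A} are given in \cite{HKS}. One uses Jacobi's
two-square theorem and Gauss's product for $\sum_{n\ge0}q^{n(n+1)/2}$, and
the other uses a ${}_{10}\phi_9$ transformation and a ${}_2\phi_2$
summation. Identity \eqref{B} is obtained there from a WZ pair at
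half-integer arguments. Campbell \cite{Cam} recovers an equivalent identity
with the $q$-Zeilberger algorithm.

The proof of \eqref{C} in \cite{HKS} combines the quadratic transformation
\cite[(3.8.13)]{GR} with a three-term ${}_3\phi_2$ transformation and a
limiting argument. Wei \cite{Wei} derives \eqref{C} from a terminating
quadratic summation of Chu, which in turn comes from Jackson's summation by
inversion. Chen and Chu \cite{CC} specialize a quadratic summation of
Rahman \cite{Rah}, and Chu \cite{Chu} uses recursions for multiparameter
series. See \cite[Section~3.2]{Cam} for a survey. The deductions from
quadratic summations are brief, but the work lies in the summations they
quote.

Here both theorems are proved from scratch. In each series we insert one
variable $x$, find a first-order $q$-difference equation in $x$, and put
$x=q$. The gain is largest for \eqref{C}. There the difference equation
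comes from the identity
\begin{equation}\label{E}
(1-za)(1-zb)=(1-z)(1-zab)+z(1-a)(1-b),
\end{equation}
and the one unknown constant is read off at $x=1$, where the series has a
single nonzero term. For \eqref{B} we keep the telescoping relation
underlying \cite{HKS}, but put it in a form that needs no fractional
indices and is verified by expanding one cubic.

Summing a $q$-series by a difference equation in a parameter is a classical
idea; Chen, Hou and Mu \cite{CHM} give a systematic treatment. The
one-variable identities below are also instances of known formulas, as the
remarks explain, although those formulas are never used. Our contribution
is to choose the variable so that the complete proofs are short and can be
checked by hand.

Section~\ref{S2} treats Theorem~\ref{T1} and Section~\ref{S3} treats
Theorem~\ref{T2}. The two sections are independent. All three identities
are trivial for $q=0$, so we assume $q\ne0$.

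\section{Proof of Theorem~\ref{T1}}\label{S2}

\begin{lemma}\label{L}
Let $0<|p|<1$, and let $x\neq0$ lie outside $p^\Z=\{p^m:m\in\Z\}$. Then
\begin{equation}\label{theta}
\sum_{j\in\Z}\frac{p^{j(j+1)/2}x^j}{1-xp^j}
=(p^2;p^2)_\infty^2\,\frac{(px^2,p/x^2;p^2)_\infty}{(x,p/x;p)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $f(x)$ and the right side $g(x)$. Both are meromorphic
on $\C\setminus\{0\}$, with simple poles exactly at the points of $p^\Z$.
Replacing $j$ by $j-1$ gives $f(px)=f(x)/(px)$, and likewise
$$\frac{g(px)}{g(x)}
=\frac{1-1/(px^2)}{1-px^2}\cdot\frac{1-x}{1-1/x}=\frac1{px}.$$
If $x^2=p$, the $j$th term of $f(x)$ is $x^{j(j+2)}/(1-x^{2j+1})$, which
changes sign under $j\mapsto-1-j$. Hence $f(\pm\sqrt p)=0$, and so $f$
vanishes at $\pm p^m\sqrt p$ for all $m\in\Z$. These are all the zeros of
$g$, and they are simple.

Thus $f/g$ is holomorphic on $\C\setminus\{0\}$ and invariant under
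$x\mapsto px$. It takes all its values on $|p|\le|x|\le1$, so it is
bounded, and hence constant by Liouville's theorem. The constant is $1$,
because $(1-x)f(x)$ and $(1-x)g(x)$ both tend to $1$ as $x\to1$.
\end{proof}

\begin{proof}[Proof of \eqref{A}]
For $k\in\Z$ let $a_k=(-1)^kq^{k(k+3)/2}/(1-q^{2k+1})$. Then
$a_{-1-k}=a_k$, so the positive odd indices may be traded for the negative
even ones. Lemma~\ref{L} with $p=q^4$ and $x=q$ gives
$$\sum_{k=0}^\infty a_k=\sum_{j\in\Z}a_{2j}
=\sum_{j\in\Z}\frac{q^{2j^2+3j}}{1-q^{4j+1}}
=\frac{(q^2,q^6,q^8,q^8;q^8)_\infty}{(q;q^2)_\infty}.$$
This is \eqref{A}, since
$(q^2,q^6,q^8;q^8)_\infty=(q^2;q^2)_\infty/(q^4;q^8)_\infty$.
\end{proof}

\begin{remark}
Formula \eqref{theta} is a limiting case of Bailey's well-poised
${}_2\psi_2$ summation \cite[Appendix~II]{GR}. Its proof above is the
standard Liouville argument for elliptic functions.
\end{remark}

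\section{Proof of Theorem~\ref{T2}}\label{S3}

Convergence is handled by one observation. For $m\in\{1,2\}$ and $n\ge0$,
\begin{equation}\label{bounds}
\begin{aligned}
|(a;q^m)_n|&\le(-1;|q|)_\infty&&\text{if }|a|\le1,\\
|(a;q^m)_n|&\ge(|q|;|q|)_\infty>0&&\text{if }|a|\le|q|.
\end{aligned}
\end{equation}

\begin{proof}[Proof of \eqref{B}]
Put $p=q^2$. For $|x|\le|q|$ define
$$w_n(x)=\frac{p^{n^2}x^{2n}(p;p)_n^4}{(p;p)_{2n}(x;p)_{n+1}^2},\qquad
b_n(x)=\frac{1+p^{n+1}-2xp^{2n+1}}{(1+p^{n+1})(1-p^{2n+1})}\,w_n(x).$$
By \eqref{bounds}, both are $O(|p|^{n^2})$ uniformly in $x$, so
$B(x)=\sum_{n\ge0}b_n(x)$ is bounded. The left side of \eqref{B} is
$B(q)/2$, because
$$2(1+q^{2n+2})(q^2;q^2)_{2n+1}=(-1;q)_{2n+3}(q;q^2)_{n+1}(q^2;q^2)_n.$$

Fix $n$ and $x$, and write
$$u=p^{n+1},\qquad c=\frac{p^{2n+1}w_n(x)}{(1+u)(1-p^{2n+1})(1-xu)^2}.$$
Directly from the definitions,
\begin{align*}
b_n(x)-w_n(x)&=c\,(1+u-2x)(1-xu)^2,\\
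w_{n+1}(x)&=c\,x^2(1-u)^3,\\
p\,b_n(px)&=c\,(1+u-2xu^2)(1-x)^2.
\end{align*}
The first two right sides add up to the third, the common value being $c$
times
$$(1+u)-2(1+u+u^2)x+(1+u+4u^2)x^2-2u^2x^3.$$
Therefore
\begin{equation}\label{tel}
b_n(x)-p\,b_n(px)=w_n(x)-w_{n+1}(x).
\end{equation}
Summing over $n\ge0$ yields $B(x)=(1-x)^{-2}+pB(px)$. As $B$ is bounded,
iteration gives $B(x)=\sum_{k\ge0}p^k/(1-xp^k)^2$, and the case $x=q$ is
\eqref{B}.
\end{proof}

\begin{remark}
Up to a constant factor, $q^{2k}w_n(q^{2k+1})$ and $q^{2k}b_n(q^{2k+1})$
are the values at $(n+\frac12,k)$ of the WZ pair in \cite{HKS}, which is
modelled on Guillera's \cite{Gui}. Series accelerations of this kind go
back to Markov; see \cite{KS}.
\end{remark}

\begin{proof}[Proof of \eqref{C}]
For $|x|\le1$ define
$$t_n(x)=q^{n(n+1)/2}\,
\frac{(q;q)_n(x;q)_n(xq;q^2)_n}{(q;q^2)_{n+1}(xq^2;q^2)_n^2},\qquad
s_n(x)=(1-xq^{3n+1})t_n(x).$$
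By \eqref{bounds}, $t_n(x)=O(|q|^{n(n+1)/2})$ uniformly in $x$, so
$S(x)=\sum_{n\ge0}s_n(x)$ is continuous on $|x|\le1$. Since
$(q^2;q^2)_n=(q;q)_n(-q;q)_n$, the left side of \eqref{C} is $S(q)$. Since
$(1;q)_n=0$ for $n\ge1$, we have $S(1)=s_0(1)=1$. We claim that
\begin{equation}\label{FE}
S(x)=\lambda(x)S(xq^2),\qquad\text{where }
\lambda(x)=\frac{(1-xq)^2}{(1-xq^2)^2}.
\end{equation}

Put
$$h_n=(1-xq^n)(1-xq^{2n+1})t_n(x),\qquad
r_n=x(1-q^n)(1-q^{2n+1})t_n(x).$$
Identity \eqref{E} with $(z,a,b)=(x,q^n,q^{2n+1})$ says that
\begin{equation}\label{first}
h_n=(1-x)s_n(x)+r_n.
\end{equation}
Next, the definition of $t_n$ gives
\begin{align*}
(1-x)\lambda(x)s_n(xq^2)
&=\frac{(1-xq^{n+1})(1-xq^{3n+3})}{(1-xq^{2n+2})^2}\,h_n,\\
r_{n+1}&=\frac{xq^{n+1}(1-q^{n+1})^2}{(1-xq^{2n+2})^2}\,h_n.
\end{align*}
By \eqref{E} with $(z,a,b)=(xq^{n+1},q^{n+1},q^{n+1})$, these two fractions
add up to $1$. Hence
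\begin{equation}\label{second}
h_n=(1-x)\lambda(x)s_n(xq^2)+r_{n+1}.
\end{equation}
Sum \eqref{first} and \eqref{second} over $n\ge0$ and compare. As $r_0=0$,
we get $(1-x)S(x)=(1-x)\lambda(x)S(xq^2)$. This proves \eqref{FE} for
$x\ne1$, and by continuity also for $x=1$.

Iterating \eqref{FE} and using continuity at $0$, we find
\begin{equation}\label{prod}
S(x)=\frac{(xq;q^2)_\infty^2}{(xq^2;q^2)_\infty^2}\,S(0).
\end{equation}
At $x=1$ this gives $S(0)=(q^2;q^2)_\infty^2/(q;q^2)_\infty^2$. At $x=q$ it
then gives
\[
S(q)=\frac{(q^2;q^2)_\infty^4}{(q^3;q^2)_\infty^2(q;q^2)_\infty^2}
=(1-q)^2\frac{(q^2;q^2)_\infty^4}{(q;q^2)_\infty^4}.\qedhere
\]
\end{proof}

\begin{remark}
With the value of $S(0)$ inserted, \eqref{prod} is a one-parameter case of
the quadratic summation used in \cite{CC} and \cite{Wei}. The value of
$S(0)$ is itself the identity
$$\sum_{n=0}^\infty q^{n(n+1)/2}\frac{(q;q)_n}{(q;q^2)_{n+1}}
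=\frac{(q^2;q^2)_\infty^2}{(q;q^2)_\infty^2},$$
a $q$-analogue of $\sum_{n\ge0}n!/(2n+1)!!=\pi/2$ that Wei \cite{Wei}
obtains from a ${}_2\phi_2$ summation.
\end{remark}

\end{document}
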